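\documentclass[a4paper, reqno, 11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{tikz-cd}
\usepackage[colorlinks=true, citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmintro}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\I}{\mathrm{I}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Qq}{\mathbb{C}(q^{1/2})}
\newcommand{\AU}{{}_{\mathcal{A}}\mathrm{U}}
\newcommand{\CU}{{}_{\mathbb{C}}\mathrm{U}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fu}{\mathfrak{u}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}

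\title[Quantum duality for quantum symmetric pairs]{A short proof of the quantum duality principle for quantum symmetric pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(\U,\U^\imath)$ be a quantum symmetric pair of finite type. The quantum group $\U$ has an integral form which specialises to the coordinate algebra of the dual Poisson group $G^*$. Song proved that this specialisation carries $\U^\imath$ onto the coordinate algebra of a Poisson homogeneous space $K^\perp\backslash G^*$.

We give a short proof of Song's theorem, for all Satake diagrams. By the coideal property, $\U^\imath$ specialises to an algebra of functions on $G^*$ which is stable under translation. Since $G^*$ is solvable, this algebra can be recognised from its differentials at the identity and from the characters it contains. Both are read off from the ordinary classical limit of $\U^\imath$.
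\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $G$ be a complex semisimple group of adjoint type with Lie algebra $\fg$, and let $\U$ be its quantum group over $\Qq$. There are two ways of letting $q$ tend to $1$ in $\U$. The ordinary classical limit produces the enveloping algebra $U(\fg)$. The other limit starts from a form $\AU$ over $\A=\CC[q^{\pm1/2}]$ whose specialisation $\CU$ at $q^{1/2}=1$ is commutative. De Concini, Kac and Procesi \cite{DCKP,DCP} constructed an isomorphism of Poisson Hopf algebras
\[
\varphi:\CU\overset{\sim}{\longrightarrow}\OO(G^*),
\]
where $G^*$ is the dual Poisson group. This is the basic instance of Drinfeld's quantum duality principle \cite[\S7]{Dr}.

\subsection{}
Let $\theta$ be the involution of $\fg$ attached to a Satake diagram, and let $\fk=\fg^\theta$. The $\imath$quantum group $\U^\imath$ is a coideal subalgebra of $\U$ whose classical limit is $U(\fk)$ \cite{Let,Ko}. Song determined its other limit. Put $\AU^\imath=\U^\imath\cap\AU$ and $\CU^\imath=\CC\otimes_\A\AU^\imath$, and let ${}_\CC\iota:\CU^\imath\to\CU$ be induced by the inclusion. Write $\fk^\perp\subset\fg^*=\Lie G^*$ for the annihilator of $\fk$.

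\begin{thmintro}[{Song \cite[Theorem 1]{So}}]\label{main}
The space $\fk^\perp$ is the Lie algebra of a connected closed subgroup $K^\perp\subset G^*$. The variety $K^\perp\backslash G^*$ is affine, and $\OO(K^\perp\backslash G^*)$ is a Poisson subalgebra of $\OO(G^*)$. Exactly one isomorphism $\varphi^\imath$ of Poisson algebras makes the following square commute:
\[
\begin{tikzcd}
\CU^\imath \arrow[r,"{{}_\CC\iota}"] \arrow[d,"\varphi^\imath"'] & \CU \arrow[d,"\varphi"]\\
\OO(K^\perp\backslash G^*) \arrow[r,hook] & \OO(G^*).
\end{tikzcd}
\]
\end{thmintro}

The purpose of this paper is to give a simpler proof.

\subsection{}
Let $R\subset\OO(G^*)$ be the image of $\CU^\imath$. We check three things.
\begin{itemize}
\item $R$ is stable under right translations, because $\U^\imath$ is a coideal.
\item The differentials at $1$ of the elements of $R$ form the subspace $\fk$ of $T_1^*G^*=\fg$, because these differentials are computed by the classical limit.
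\item $R$ contains every character of $G^*$ whose differential lies in $\fk$, because these characters come from generators of $\U^\imath$.
\end{itemize}
On a connected solvable group, these properties force $R=\OO(K^\perp\backslash G^*)$. This is Proposition~\ref{prop:crit}, a quick consequence of the Lie--Kolchin theorem.

The proof in \cite{So} is the only earlier one that we know; the sequel \cite{SZ} quotes the theorem from there. That proof describes $K^\perp$ explicitly and factors $G^*$ as $K^\perp\times P$. It then quantizes both $P$ and the restriction of functions to $P$, computes the projection $G^*\to P$ to obtain Poisson generators of the invariant ring, and finally shows that the Letzter map stays bijective after specialisation. None of these steps is needed here. We never verify by hand that a function is $K^\perp$-invariant, and even the existence of $K^\perp$ and the affineness of the quotient come out of the argument.

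The two substantial results that we quote are the isomorphism $\varphi$ and Letzter's basic structure theorem for $\U^\imath$. Both are also used in \cite{So}, the second in the form of \cite[Lemma 2.10]{KY}. The saving comes from using the coproduct, which plays no part in that proof.

\subsection{}
Several of the ideas have earlier sources. Ciccoli and Gavarini \cite{CG06,CG14} developed a general duality principle in which coideal subalgebras quantizing $U(\fk)$ correspond to quantum homogeneous spaces of $G^*$. We follow their point of view, but use none of their theorems. Recovering the cotangent Lie algebra by dividing the augmentation ideal by $q-1$, as in Lemma~\ref{le:diff}, is the mechanism of Drinfeld's principle \cite{Dr,Ga07}. The transitivity statement in Proposition~\ref{prop:crit} is a geometric counterpart of a theorem of Masuoka on coideal subalgebras \cite[Theorem 1.3]{Ma}, and our argument for it is modelled on the usual proof of the Kostant--Rosenlicht theorem on unipotent orbits. Lemma~\ref{le:cl} is due to Letzter and Kolb. Our contribution is the observation that solvability of $G^*$ reduces Theorem~\ref{main} to a first order computation and a check on characters.

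\section{Preliminaries}

This section fixes the notation and states the known results on which the proof depends.

\subsection{Quantum groups}
Let $\fg=\fu^+\oplus\fh\oplus\fu^-$ have Cartan matrix $(a_{ij})_{i,j\in\I}$, symmetrised by positive integers $\epsilon_i$. Let $e_i,f_i,h_i$ be Chevalley generators, $\alpha_i$ the simple roots and $Q$ the root lattice. The Chevalley involution $\omega$ of $\fg$ sends $e_i,f_i,h_i$ to $-f_i,-e_i,-h_i$. Put $\dot s_i=\exp(e_i)\exp(-f_i)\exp(e_i)\in G$.

Let $\mathbf E_i,\mathbf F_i,K_i^{\pm1}$ be the standard generators of $\U$ \cite[4.3]{Ja}, and put
\[
E_i=q_i^{1/2}(q_i-q_i^{-1})\mathbf E_i,\qquad F_i=q_i^{-1/2}(q_i^{-1}-q_i)\mathbf F_i,\qquad q_i=q^{\epsilon_i}.
\]
The counit is denoted by $\varepsilon$. The $K_i$ are grouplike, and
\begin{equation}\label{eq:cop}
\Delta(E_i)=E_i\otimes1+K_i\otimes E_i,\qquad \Delta(F_i)=F_i\otimes K_i^{-1}+1\otimes F_i.
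\end{equation}
For $\mu=\sum m_i\alpha_i\in Q$ put $K_\mu=\prod K_i^{m_i}$ and $h_\mu=\sum m_i\epsilon_ih_i$. Let $\T_i$ be the automorphism $T''_{i,+1}$ of \cite[37.1.3]{Lu}. For $w$ in the Weyl group, $\T_w$ and $\dot w$ are defined through a reduced expression.

Given a reduced expression $s_{i_1}\cdots s_{i_n}$ of the longest element, we call $\T_{i_1}\cdots\T_{i_{k-1}}(E_{i_k})$ and $\T_{i_1}\cdots\T_{i_{k-1}}(F_{i_k})$ the \emph{root vectors}. The form $\AU$ is the $\A$-algebra generated by the root vectors and the $K_i^{\pm1}$. We put
\[
\hbar=2(q^{1/2}-1),\qquad \CU=\AU/\hbar\,\AU,
\]
and write $x\mapsto\overline x$ for reduction modulo $\hbar$.

\subsection{Quantum symmetric pairs}
Let $(\I=\I_\circ\sqcup\I_\bullet,\tau)$ be a Satake diagram as in \cite{BW}; in particular $\epsilon_{\tau i}=\epsilon_i$. Let $w_\bullet$ be the longest element, and $2\rho^\vee_\bullet$ the sum of the positive coroots, of the subsystem $\I_\bullet$. Choose $\varsigma_i\in\A$ for $i\in\I_\circ$, with $c_i=\overline{\varsigma_i}\in\{\pm1\}$, such that
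\[
c_ic_{\tau i}=(-1)^{\alpha_i(2\rho_\bullet^\vee)},\qquad\text{and}\qquad \varsigma_i=\varsigma_{\tau i}\ \text{ if }\ \alpha_i\perp w_\bullet\alpha_{\tau i}.
\]
The parameters of \cite[Definition 3.5]{BW}, which are those of \cite{So}, meet these requirements. The associated involution $\theta$ of $\fg$ fixes $e_j$ and $f_j$ for $j\in\I_\bullet$, and satisfies
\begin{equation}\label{eq:theta}
\theta(e_i)=c_i\Ad_{\dot w_\bullet}(f_{\tau i}),\qquad \theta(f_i)=c_i\Ad_{\dot w_\bullet}(e_{\tau i})\qquad(i\in\I_\circ).
\end{equation}
It acts on $Q$ by $-w_\bullet\tau$, and $\theta(h_\mu)=h_{\theta\mu}$. As $\omega$ commutes with every $\Ad_{\dot s_i}$, it commutes with $\theta$. Hence $\omega(\fk)=\fk$.

The algebra $\U^\imath$ is generated over $\Qq$ by the $E_j$ $(j\in\I_\bullet)$, the $K_\mu$ $(\mu\in Q^\theta)$, and
\[
B_j=F_j\quad(j\in\I_\bullet),\qquad B_i=F_i-\varsigma_i\T_{w_\bullet}(E_{\tau i})K_i^{-1}\quad(i\in\I_\circ).
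\]
The lattice $Q^\theta$ is spanned by the $\alpha_j$ $(j\in\I_\bullet)$ and the $\alpha_i-\alpha_{\tau i}$ $(i\in\I_\circ)$, so one may equally use the generators listed in \cite{So}.

Let $\U^-$, $\U_\bullet^+$ and $\U^{0\theta}$ be the subalgebras generated by the $F_i$ $(i\in\I)$, the $E_j$ $(j\in\I_\bullet)$ and the $K_\mu$ $(\mu\in Q^\theta)$, respectively. For a word $J=(j_1,\dots,j_m)$ in $\I$ put $|J|=m$ and $B_J=B_{j_1}\cdots B_{j_m}$, and similarly for other families indexed by $\I$.

\begin{thm}[{\cite[\S7]{Let}, \cite[Propositions 5.2 and 6.2]{Ko}}]\label{thm:let}
\leavevmode
\begin{enumerate}
\item $\Delta(\U^\imath)\subset\U^\imath\otimes\U$.
\item If $\{F_J\}_{J\in\mathcal J}$ is a basis of $\U^-$, then $\U^\imath=\sum_{J\in\mathcal J}\U_\bullet^+\U^{0\theta}B_J$.
\end{enumerate}
\end{thm}

\subsection{The dual Poisson group}
Let $U^\pm$ and $H$ be the connected subgroups of $G$ with Lie algebras $\fu^\pm$ and $\fh$. The group
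\[
G^*=\{(u_+t,t^{-1}u_-)\mid u_\pm\in U^\pm,\ t\in H\}\subset G\times G
\]
is connected and solvable, with unipotent radical $U^+\times U^-$. Its characters are the elements $\mu\in Q$, evaluated on $t$. Let $\chi_i^\pm\in\OO(G^*)$ be the coefficient of $e_i$ in $\log u_+$ and the coefficient of $f_i$ in $\log u_-$, respectively.

Let $\langle\,,\rangle$ be the invariant form on $\fg$ with $\langle e_i,f_i\rangle=-1/(2\epsilon_i)$. We identify $T_1^*G^*$ with $\fg$ by letting $Y\in\fg$ take the value $\langle X_1-X_2,Y\rangle$ on $(X_1,X_2)\in\Lie G^*$. For a regular function $f$ on an algebraic group, $df$ always denotes its differential \emph{at the identity}. Thus
\begin{equation}\label{eq:dchi}
d\chi_i^+=-2\epsilon_if_i,\qquad d\chi_i^-=2\epsilon_ie_i.
\end{equation}
The Poisson structure of $G^*$ is the multiplicative one whose linearisation at $1$ is the Lie bracket of $\fg$:
\begin{equation}\label{eq:lin}
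d\{f,f'\}=[df,df']\qquad(f,f'\in\OO(G^*)).
\end{equation}

\subsection{Specialisation to $\OO(G^*)$}
In our normalisation, the theorem of De Concini, Kac and Procesi reads as follows. See also \cite{Ga98,Ta}.

\begin{thm}[{\cite[Theorem 7.6]{DCKP}, \cite[\S12]{DCP}}]\label{thm:phi}
The algebra $\AU$ is a Hopf $\A$-form of $\U$. It is free over $\A$, contains the $E_i$ and $F_i$, and is stable under the $\T_i$. The quotient $\CU$ is commutative, with Poisson bracket $\{\overline x,\overline y\}=\overline{\hbar^{-1}[x,y]}$. There is an isomorphism of Poisson Hopf algebras $\varphi:\CU\to\OO(G^*)$ with
\[
\varphi(\overline{E_i})=\chi_i^+,\qquad\varphi(\overline{F_i})=\chi_i^-,\qquad\varphi(\overline{K_\mu})=\mu.
\]
\end{thm}

These elements are Poisson generators, so the displayed values determine $\varphi$. To confirm the order of the tensor factors, compare \eqref{eq:cop} with the identities
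\[
\chi_i^+(gg')=\chi_i^+(g)+\alpha_i(g)\chi_i^+(g'),\qquad \chi_i^-(gg')=\chi_i^-(g)\alpha_i(g')^{-1}+\chi_i^-(g').
\]

\begin{remark}
Three normalisations differ from those printed in \cite{So}.

(i) We use $T''_{i,+1}$ where \cite{So} has $T''_{i,-1}$. This is the choice for which $\U^\imath$ is the coideal subalgebra of \cite{BW}, as intended in \cite{So}, and it is the one made in \cite{SZ}.

(ii) We rescale the Killing form on each simple ideal, so that $\varphi$ preserves brackets exactly. This has no effect on $\fk^\perp$, which consists of the $(X_1,X_2)$ with $\theta(X_1-X_2)=X_2-X_1$.

(iii) Our $E_i,F_i$ are the negatives of those in \cite{So}, which changes neither $\AU$ nor $\U^\imath$. The opposite sign composes $\varphi$ with conjugation by $(t_0,t_0)$, where $\alpha_i(t_0)=-1$ for all $i$. It therefore gives the same theorem with $\theta$ conjugated by $t_0$, that is, with $c_{\tau i}$ in place of $c_i$ in \eqref{eq:theta}.
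\end{remark}

\subsection{Specialisation to $U(\fg)$}
Let $\A_1$ be the localisation of $\A$ at the ideal $(\hbar)$. Let $\U_1\subset\U$ be the $\A_1$-algebra generated by the $K_\mu$ and the elements $\hbar^{-1}E_i$, $\hbar^{-1}F_i$, $\hbar^{-1}(K_\mu-1)$. The ordinary classical limit (see \cite[\S10]{Ko}) is the $\CC$-algebra homomorphism $\cl:\U_1\to U(\fg)$ which sends $q^{1/2}$ and the $K_\mu$ to $1$ and satisfies
\begin{equation}\label{eq:cl}
\cl(\hbar^{-1}E_i)=2\epsilon_ie_i,\qquad \cl(\hbar^{-1}F_i)=-2\epsilon_if_i,\qquad \cl\big(\hbar^{-1}(K_\mu-1)\big)=h_\mu.
\end{equation}
The defining formulas of $\T_i$ show that it preserves $\U_1$ and that $\cl\circ\,\T_i=\Ad_{\dot s_i}\circ\cl$. Put $b_j=f_j$ for $j\in\I_\bullet$, and $b_i=f_i+\theta(f_i)$ for $i\in\I_\circ$. By \eqref{eq:theta},
\begin{equation}\label{eq:clB}
\cl(\hbar^{-1}B_i)=-2\epsilon_ib_i\qquad(i\in\I).
\end{equation}

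The next lemma expresses the familiar fact that $\U^\imath$ quantizes $U(\fk)$; see \cite[Theorem 10.8]{Ko}. The parameters are normalised differently there, so we include the proof.

\begin{lemma}\label{le:cl}
\leavevmode
\begin{enumerate}
\item The $b_i$ $(i\in\I)$, $e_j$ $(j\in\I_\bullet)$ and $h_\mu$ $(\mu\in Q^\theta)$ generate the Lie algebra $\fk$.
\item $\cl(\U^\imath\cap\U_1)\subset U(\fk)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Grade $U(\fg)$ by $\deg e_i=1$ and $\deg f_i=-1$. The lowest component of $b_i$ is then $f_i$. Let $\fu_\bullet^+$ be the Lie algebra generated by the $e_j$ with $j\in\I_\bullet$.

(1) The listed elements lie in $\fk$. The subalgebra they generate contains $\fh^\theta\oplus\fu_\bullet^+$, and every negative root vector of $\fg$ is the lowest component of one of its elements. So its dimension is at least $\dim\fu^-+\dim\fh^\theta+\dim\fu_\bullet^+$. This number is $\dim\fk$, because $\theta$ is the identity on the root spaces of the subsystem $\I_\bullet$ and exchanges the remaining positive root spaces with the remaining negative ones.

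(2) Suppose that $y_1,\dots,y_m\in\U_1$ have linearly independent classical limits. If a $\Qq$-linear combination of them lies in $\U_1$, then its coefficients lie in $\A_1$. Otherwise, clearing the highest pole at $\hbar=0$ and applying $\cl$ would give a relation among the $\cl(y_k)$. In particular the $y_k$ are linearly independent.

Choose sets of words such that $\{f_J\}_{J\in\mathcal J}$ and $\{e_M\}_{M\in\mathcal M}$ are bases of $U(\fu^-)$ and $U(\fu_\bullet^+)$. Weight spaces of $\U^-$ and $\U_\bullet^+$ have the classical dimensions, so $\{F_J\}$ and $\{E_M\}$ are bases of these algebras. Let $\mu_1,\dots,\mu_r$ be a basis of $Q^\theta$, and put $Z_k=\hbar^{-1}(K_{\mu_k}-1)$.

Let $x\in\U^\imath\cap\U_1$. Multiplying $x$ on the left by a large power of $K_{\mu_1}\cdots K_{\mu_r}$ does not change $\cl(x)$. By Theorem~\ref{thm:let}(2) we may therefore assume that $x$ is a $\Qq$-linear combination of the elements
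\[
\hbar^{-|M|-|J|}E_MZ_1^{a_1}\cdots Z_r^{a_r}B_J\in\U_1\qquad(M\in\mathcal M,\ J\in\mathcal J,\ a_k\ge0).
\]
Up to nonzero scalars, their classical limits are $e_Mh_{\mu_1}^{a_1}\cdots h_{\mu_r}^{a_r}b_J\in U(\fk)$. These are linearly independent, since their lowest components $e_Mh_{\mu_1}^{a_1}\cdots h_{\mu_r}^{a_r}f_J$ are. So the coefficients of $x$ lie in $\A_1$, and $\cl(x)\in U(\fk)$.
\end{proof}

\section{Proof of the main theorem}

We first give a criterion for an algebra of functions on a solvable group to be the coordinate algebra of a quotient. We then compare the two specialisations of $\U$, and apply the criterion.

\subsection{Quotients of solvable groups}
We use textbook facts on orbits, tori and solvable groups \cite[1.8, 1.9, 6.7, 8.2, 10.5, 10.6]{Bo}. For a closed subgroup $L$ of an algebraic group $\Gamma$, we regard $\OO(L\backslash\Gamma)$ as the algebra of left $L$-invariant functions on $\Gamma$.

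\begin{prop}\label{prop:crit}
Let $\Gamma$ be a connected solvable linear algebraic group over $\CC$. Let $R\subset\OO(\Gamma)$ be a unital subalgebra which is stable under right translations, and put $dR=\{df\mid f\in R\}\subset(\Lie\Gamma)^*$. Assume that
\begin{equation}\label{eq:star}
\text{every character $\chi$ of $\Gamma$ with $d\chi\in dR$ belongs to $R$.}\tag{$*$}
\end{equation}
Then the annihilator of $dR$ is the Lie algebra of a connected closed subgroup $L$, the variety $L\backslash\Gamma$ is affine, and $R=\OO(L\backslash\Gamma)$.
\end{prop}

\begin{proof}
Assume first that $R$ is finitely generated. Then $\Gamma$ acts on the right on the affine variety $X=\operatorname{Spec}R$, and the natural map $p:\Gamma\to X$ is equivariant and dominant. Its image is a dense orbit, hence is open. The ideal $\mathfrak a\subset R$ of the complement is therefore nonzero and $\Gamma$-stable. By the Lie--Kolchin theorem, there are a nonzero $f\in\mathfrak a$ and a character $\chi$ such that $f(gg')=f(g)\chi(g')$ for all $g,g'\in\Gamma$. Taking $g=1$ gives $f=f(1)\chi$, so $\chi\in\mathfrak a$. Since $d(\chi^{-1})=-d\chi\in dR$, condition \eqref{eq:star} gives $\chi^{-1}\in R$. Thus $\mathfrak a=R$, and $p$ is surjective.

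Let $L$ be the stabiliser of $p(1)$. We are in characteristic zero, so $p$ induces an isomorphism $L\backslash\Gamma\cong X$. Hence $L\backslash\Gamma$ is affine and $R=\OO(L\backslash\Gamma)$. Moreover $\Lie L$ is the kernel of the differential of $p$ at $1$, which is the annihilator of $dR$.

Next we show that $L$ equals its identity component $L^\circ$. If a character $\chi$ of $\Gamma$ is trivial on $L^\circ$, then $d\chi$ vanishes on $\Lie L$, so $d\chi\in dR$. By \eqref{eq:star} we have $\chi\in R$, and so $\chi$ is trivial on $L$. Let $N$ be the unipotent radical of $\Gamma$. Closed subgroups of the torus $\Gamma/N$ are cut out by characters, so $L$ and $L^\circ$ have the same image in it. Thus $L=L^\circ(L\cap N)$. The complex unipotent group $L\cap N$ is connected, and therefore $L=L^\circ$.

Now let $R$ be arbitrary. The characters $\chi$ with $d\chi\in dR$ form a finitely generated group. Choose a finite set $S\subset R$ which contains generators of this group and their inverses, and whose differentials span $dR$. For any $f\in R$, the right translates of $S\cup\{f\}$ span a finite-dimensional space. The algebra $R_f\subset R$ which they generate has $dR_f=dR$ and satisfies \eqref{eq:star}. By the case already treated, $R_f=\OO(L\backslash\Gamma)$, where $L$ is connected and $\Lie L$ is the annihilator of $dR$. This group does not depend on $f$, so $R=\OO(L\backslash\Gamma)$.
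\end{proof}

\subsection{Differentials as classical limits}
The two specialisations of $\U$ are linked by one formula.

\begin{lemma}\label{le:diff}
For every $x\in\AU$, the element $\hbar^{-1}(x-\varepsilon(x))$ lies in $\U_1$, and
\[
\cl\Big(\frac{x-\varepsilon(x)}{\hbar}\Big)=\omega\big(d(\varphi(\overline x))\big).
\]
\end{lemma}

\begin{proof}
The first assertion holds for the $K_i^{\pm1}$. It holds for the root vectors, which have counit zero, because the $\T_i$ preserve $\U_1$. It extends to all of $\AU$ by the identity
\begin{equation}\label{eq:leib}
xy-\varepsilon(xy)=(x-\varepsilon(x))\,y+\varepsilon(x)\,(y-\varepsilon(y)).
\end{equation}
In particular $\AU\subset\U_1$, and $\cl(x)=\overline{\varepsilon(x)}=\varphi(\overline x)(1)$ for $x\in\AU$.

Denote the left side of the formula by $\delta(x)$. Then $\delta(\hbar x)=\cl(x-\varepsilon(x))=0$, so $\delta$ descends to a linear map $\OO(G^*)\cong\CU\to U(\fg)$. By \eqref{eq:leib} this map is a derivation at the point $1$, so it factors through the cotangent space. In other words, $\delta(x)=\lambda\big(d(\varphi(\overline x))\big)$ for some linear map $\lambda:\fg\to U(\fg)$.

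Since $\varepsilon$ vanishes on commutators,
\[
\delta\big(\hbar^{-1}[x,y]\big)=\cl\Big(\Big[\frac{x-\varepsilon(x)}{\hbar},\frac{y-\varepsilon(y)}{\hbar}\Big]\Big)=[\delta(x),\delta(y)].
\]
By \eqref{eq:lin}, this says that $\lambda$ is a homomorphism of Lie algebras. Taking $x=E_i,F_i$ and comparing \eqref{eq:dchi} with \eqref{eq:cl}, we find $\lambda(f_i)=-e_i$ and $\lambda(e_i)=-f_i$. Hence $\lambda=\omega$.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem \ref{main}]
As $\U^\imath$ is a vector space over $\Qq$, we have $\AU^\imath\cap\hbar\,\AU=\hbar\,\AU^\imath$. So $\AU^\imath$ is closed under $(x,y)\mapsto\hbar^{-1}[x,y]$, and ${}_\CC\iota$ is injective. Therefore $\varphi\circ{}_\CC\iota$ is a Poisson isomorphism from $\CU^\imath$ onto a Poisson subalgebra $R\subset\OO(G^*)$. We identify $R$ by means of Proposition~\ref{prop:crit}.

\smallskip
{\it (a) The algebra $R$ is stable under right translations.}

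Let $\{v_k\}$ be an $\A$-basis of $\AU$; it is also a $\Qq$-basis of $\U$. For $x\in\AU^\imath$ write $\Delta(x)=\sum_kx_k\otimes v_k$. The elements $x_k$ lie in $\U^\imath$ by Theorem~\ref{thm:let}(1), and in $\AU$ by Theorem~\ref{thm:phi}. The right translate of $\varphi(\overline x)$ by $g\in G^*$ is $\sum_k\varphi(\overline{v_k})(g)\,\varphi(\overline{x_k})$, and so it lies in $R$.

\smallskip
{\it (b) We have $dR=\fk$.}

By \eqref{eq:lin}, $\omega(dR)$ is a Lie subalgebra of $\fg$. By Lemma~\ref{le:diff}, it consists of the classical limits of the elements $\hbar^{-1}(x-\varepsilon(x))\in\U^\imath\cap\U_1$, for $x\in\AU^\imath$. Lemma~\ref{le:cl}(2) and the PBW theorem give $\omega(dR)\subset U(\fk)\cap\fg=\fk$. Now let $x$ run through the generators $B_i$, $E_j$, $K_\mu$ of $\U^\imath$, all of which lie in $\AU^\imath$. By \eqref{eq:cl} and \eqref{eq:clB}, $\omega(dR)$ contains the generators of $\fk$ in Lemma~\ref{le:cl}(1). So $\omega(dR)=\fk$, and $dR=\omega(\fk)=\fk$.

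\smallskip
{\it (c) The algebra $R$ satisfies \eqref{eq:star}.}

A character of $G^*$ has the form $\mu=\varphi(\overline{K_\mu})$ with $\mu\in Q$, and $d\mu=-h_\mu$ by Lemma~\ref{le:diff}. If $d\mu\in\fk$, then $h_{\theta\mu}=h_\mu$, so $\mu\in Q^\theta$. Thus $K_\mu\in\AU^\imath$ and $\mu\in R$.

\smallskip
By Proposition~\ref{prop:crit}, $\fk^\perp$ is the Lie algebra of a connected closed subgroup $K^\perp$, the quotient $K^\perp\backslash G^*$ is affine, and $R=\OO(K^\perp\backslash G^*)$. The map $\varphi\circ{}_\CC\iota$, with target $R$, is the required isomorphism $\varphi^\imath$. Commutativity of the square leaves no other choice.
\end{proof}

\section{Example: rank one}

Let $\fg=\mathfrak{sl}_2$ and drop the index $i$. In the coordinates $(x,a,y)=(\chi^+,\alpha,\chi^-)$, the group $G^*$ is $\CC\times\CC^\times\times\CC$ with the product
\[
(x,a,y)(x',a',y')=(x+ax',\ aa',\ y/a'+y').
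\]
For the pair $(\mathfrak{sl}_2,\mathfrak{so}_2)$, the algebra $\U^\imath$ is generated by $B=F-\varsigma EK^{-1}$, and $R=\CC[z]$ with $z=y-cx/a$. Step (a) is the identity $z(gg')=z(g)/a(g')+z(g')$. Step (b) says that $dz=2(e+cf)$ spans $\fk$, and step (c) concerns only the trivial character. The group $K^\perp$ is the zero set of $z$.

The same group shows why \eqref{eq:star} is needed. The coideal subalgebras of $\U$ generated by $K$, by $K^{\pm2}$ and by $K^{\pm1}$ specialise to $\CC[a]$, $\CC[a^{\pm2}]$ and $\CC[a^{\pm1}]$. All three are stable under translation, and all three have $dR=\fh$. In the first case $G^*$ does not act transitively on the spectrum, and in the second the stabiliser is disconnected. Only the third satisfies \eqref{eq:star}.

\end{document}
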